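\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\Ec}{\mathcal E}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\id}{\mathbf 1}

\title{Complex Monge--Amp\`ere equations with prescribed singularity beyond model types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Darvas, Di Nezza and Lu solved complex Monge--Amp\`ere equations with $L^p$ density in every model singularity type of positive mass. We remove the model assumption. To each singularity type of positive mass in a big class we attach an integrable density, and we show that the equation is uniquely solvable in that type for all $L^p$ perturbations of this density. The main tool is a relative Ko{\l}odziej estimate at the endpoint constant one. This constant is optimal on every compact K\"ahler manifold of dimension at least two, even for continuous potentials. The same construction shows that the Monge--Amp\`ere measures of bounded potentials do not form a convex set.
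\end{abstract}

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$. Our aim is to solve complex Monge--Amp\`ere equations within a given singularity type, assuming only that this type has positive mass.

The subject begins with Yau's theorem \cite{Ya78}, by which every smooth volume form of total mass $\int_X\omega^n$ equals $(\omega+\ddb u)^n$ for some smooth $u$. Ko{\l}odziej \cite{Ko98} proved that $L^p$ densities, $p>1$, give bounded solutions. Boucksom, Eyssidieux, Guedj and Zeriahi \cite{BEGZ10} extended this to big classes, where the solutions have minimal singularities. Darvas, Di Nezza and Lu \cite{DDL18,DDL21} then allowed the solution to have any prescribed \emph{model} singularity type. Logarithmic poles along a divisor are of this kind. Poincar\'e type singularities are not, and they have been treated by separate methods that use the geometry of the divisor \cite{TY87,Au17,DL17}.

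\medskip\noindent\textbf{Equations with arbitrary singularity type.}
Let $\theta$ be a smooth closed real $(1,1)$-form with big cohomology class. For $u,v\in\PSH(X,\theta)$ we write $u\preceq v$ if $u\le v+C$ for some constant $C$, and $[u]=[v]$ if $u-v$ is bounded. The non-pluripolar Monge--Amp\`ere measure of $u$ is denoted by $\theta_u^n$. The type $[\chi]$ is a \emph{model type} if $[\chi]=[P[\chi]]$, where
\[
P[\chi]=\big(\sup\{\psi\in\PSH(X,\theta):\ \psi\le 0,\ \psi\preceq\chi\}\big)^*.
\]
According to \cite[Theorem A]{DDL21}, if $[\chi]$ is a model type and $0\le f\in L^p$, $p>1$, satisfies $\int_Xf\omega^n=\int_X\theta_\chi^n>0$, then the problem
\begin{equation}\label{eq:main}
\theta_u^n=f\omega^n,\qquad [u]=[\chi]
\end{equation}
has a solution, unique up to a constant. Later work has enlarged the class of admissible right-hand sides \cite{GL25,DDL25,DZZ26} and studied stability \cite{DV22,PSWZ26}. As far as we know, the general existence results for \eqref{eq:main} all keep the model hypothesis.

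That hypothesis cannot simply be dropped, because $L^p$ densities only produce model types. Our first result shows that it disappears once $L^p$ is replaced by a suitable translate of $L^p$ inside $L^1$.

\begin{thmA}
Let $\chi\in\PSH(X,\theta)$ satisfy $\int_X\theta_\chi^n>0$. There is a function $0\le f_\chi\in L^1(\omega^n)$ such that the following hold whenever $f\ge0$, $\int_Xf\omega^n>0$ and $f-f_\chi\in L^p(\omega^n)$ for some $p>1$.

\noindent{\rm(i)} If $\int_Xf\omega^n=\int_X\theta_\chi^n$, then \eqref{eq:main} has a solution $u\in\PSH(X,\theta)$, unique up to a constant.

\noindent{\rm(ii)} For every $\lambda>0$ there is a unique $u\in\PSH(X,\theta)$ with $[u]=[\chi]$ and
\begin{equation}\label{eq:AY}
\theta_u^n=e^{\lambda(u-\chi)}f\omega^n.
\end{equation}
One can take $f_\chi=0$ if and only if $[\chi]$ is a model type.
\end{thmA}

For model types this recovers \cite[Theorem A]{DDL21}, after replacing $f$ by $e^{\lambda\chi}f$ in (ii).

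\begin{remark*}
The function $f_\chi$ can be taken to be the Monge--Amp\`ere density of any potential of type $[\chi]$ whose measure is absolutely continuous. Such potentials always exist, even uniformly close to $\chi$ (Theorem \ref{thm:approx}). It follows that for \emph{every} type of positive mass, the densities for which \eqref{eq:main} is solvable are $L^1$-dense among densities of the right mass (Corollary \ref{cor:dense}). Theorem \ref{thm:measure} is a version of (i) for singular measures.
\end{remark*}

\medskip\noindent\textbf{An endpoint Ko{\l}odziej estimate.}
We call a finite positive Borel measure $\nu$ on $X$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\int_0^\infty m_\nu(t)^{1/n}dt<\infty,\qquad
m_\nu(t):=\sup\Big\{\nu(\psi\le -t):\ \psi\in\PSH(X,\omega),\ \sup_X\psi=0\Big\}.
\end{equation}
Measures with $L^p$ density, $p>1$, are admissible. Inequalities between $n$-th roots of measures are understood for their densities with respect to a common dominating measure.

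\begin{thmB}
Let $u,\chi\in\PSH(X,\theta)$ satisfy $\int_X\theta_\chi^n>0$ and $\chi\preceq P[u]$. Suppose that, for some admissible $\nu$,
\begin{equation}\label{eq:root}
(\theta_u^n)^{1/n}\le(\theta_\chi^n)^{1/n}+\nu^{1/n}.
\end{equation}
Then $\chi\preceq u$. In particular, this holds if $\theta_u^n\le\theta_\chi^n+\nu$.
\end{thmB}

The closest earlier result is \cite[Theorem 3.3]{DDL21}. It assumes $\theta_u^n\le a\theta_\chi^n+f\omega^n$ with $a<1$, and gives an explicit bound that blows up as $a\to1$. Our statement is qualitative, but it reaches $a=1$, which is exactly what non-model types require.

\medskip\noindent\textbf{Sharpness and the range of the Monge--Amp\`ere operator.}
One would like Theorem B to hold with any constant $a$, at least when $\theta=\omega$ and $\chi$ is bounded. This is a question of Ko{\l}odziej, see \cite[Section 2.3]{DGZ16}. It is noted there that a positive answer would make the set of Monge--Amp\`ere measures of bounded potentials convex. We determine the exact threshold, and show that convexity fails as well.

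\begin{thmC}
Suppose $n\ge2$, and let $B\subset X$ be a ball that is relatively compact in a coordinate chart. There are continuous $v_0,v_1\in\PSH(X,\omega)$, vanishing on $B$, with the following property. Given $c_0,c_1\ge0$, there is a bounded $u\in\PSH(X,\omega)$ with
\begin{equation}\label{eq:C}
\omega_u^n\ge c_0\,\omega_{v_0}^n+c_1\,\omega_{v_1}^n\quad\text{on }X\setminus\overline B
\end{equation}
if and only if $c_0^{1/n}+c_1^{1/n}\le1$. In particular:

\noindent{\rm(i)} There are smooth functions $g$, arbitrarily close to $1$ in $C^\infty(X)$, such that $g\,\omega_{v_0}^n$ has mass $\int_X\omega^n$ and is not the Monge--Amp\`ere measure of a bounded $\omega$-psh function.

\noindent{\rm(ii)} For $0<t<1$, the measure $(1-t)\omega_{v_0}^n+t\omega_{v_1}^n$ is not the Monge--Amp\`ere measure of a bounded $\omega$-psh function.
\end{thmC}

By (i), the coefficient of $\theta_\chi^n$ in Theorem B cannot be raised above $1$. We do not obtain a necessary and sufficient condition for an arbitrary measure to have a solution of a given type. Theorem C shows that such a condition can be neither convex nor stable under smooth changes of density.

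\medskip\noindent\textbf{Organization of the paper.}
Section \ref{s:prelim} collects background. Theorem B is proved in Section \ref{s:est}. The two parts of Theorem A are proved in Sections \ref{s:eq} and \ref{s:AY}, and Theorem C in Section \ref{s:sharp}.

\section{Preliminaries}\label{s:prelim}

\subsection{Relative pluripotential theory}

For a function $h$ on $X$, let $P_\theta(h)=(\sup\{\psi\in\PSH(X,\theta):\psi\le h\})^*$. For $\phi\in\PSH(X,\theta)$, let $\Ec(X,\theta,\phi)$ be the set of $u\preceq\phi$ with $\int_X\theta_u^n=\int_X\theta_\phi^n$. A function is \emph{quasi-continuous} if it is finite and continuous outside open sets of arbitrarily small Monge--Amp\`ere capacity. Quasi-psh functions are quasi-continuous \cite{GZ17}. We use the following known facts.

\begin{itemize}
\item[(P1)] If $u\preceq v$ then $\int_X\theta_u^n\le\int_X\theta_v^n$ \cite{WN19}, and $P[u]$ has the same mass as $u$. If $\chi$ has positive mass and $\phi=P[\chi]$, then $P[\phi]=\phi$, the measure $\theta_\phi^n$ has bounded density, and $\Ec(X,\theta,\phi)=\{u:P[u]=\phi\}$ \cite[Theorems 1.3, 2.3, 3.8, 3.12]{DDL18}.

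\item[(P2)] On $\{u>v\}$ we have $\theta_{\max(u,v)}^n=\theta_u^n$. If $u\le v$, then $\theta_u^n\le\theta_v^n$ on $\{u=v\}$ \cite[Lemma 2.9]{DDL25}.

\item[(P3)] If $h$ is quasi-continuous and $P_\theta(h)\in\PSH(X,\theta)$, then $\theta_{P_\theta(h)}^n$ is concentrated on $\{P_\theta(h)=h\}$ \cite[Section 2]{DDL25}.

\item[(P4)] For $s\in[0,1]$ we have $(\theta_{su+(1-s)v}^n)^{1/n}\ge s(\theta_u^n)^{1/n}+(1-s)(\theta_v^n)^{1/n}$. This follows by multilinearity from the mixed Monge--Amp\`ere inequality \cite{Di09}, \cite[Proposition 1.11]{BEGZ10}.

\item[(P5)] If $u_j\searrow u$ and all these potentials have the same mass, then $\int_X\kappa\,\theta_{u_j}^n\to\int_X\kappa\,\theta_u^n$ for every bounded quasi-continuous $\kappa$ \cite[Theorem 2.3]{DDL18}.

\item[(P6)] Let $\phi=P[\phi]$ have positive mass, and let $\mu\ne0$ be a finite non-pluripolar measure. If $\mu(X)=\int_X\theta_\phi^n$, then $\theta_u^n=\mu$ has a solution in $\Ec(X,\theta,\phi)$, unique up to a constant. For $\lambda>0$ and any total mass, $\theta_u^n=e^{\lambda u}\mu$ has a solution in $\Ec(X,\theta,\phi)$ \cite[Theorems 4.7, 4.8, 5.3]{DDL21}.
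\end{itemize}

We also need the following standard comparison lemma.

\begin{lemma}\label{lem:comp}
Let $\phi=P[\phi]$ have positive mass, and let $\lambda>0$. If $u,v\in\Ec(X,\theta,\phi)$ satisfy $e^{-\lambda u}\theta_u^n\le e^{-\lambda v}\theta_v^n$, then $v\le u$.
\end{lemma}

\begin{proof}
On $E=\{u<v-\vep\}$ we have $\theta_u^n\le e^{-\lambda\vep}\theta_v^n$. The comparison principle \cite[Corollary 3.6]{DDL18} gives $\theta_v^n(E)\le\theta_u^n(E)$, so $\theta_u^n(E)=0$. The domination principle \cite[Proposition 3.11]{DDL18} then gives $u\ge v-\vep$. Now let $\vep\to0$.
\end{proof}

\subsection{Admissible measures}

Conditions like \eqref{eq:adm} go back to \cite{Ko98}; see also \cite{BGZ08,GL25}. Admissible measures are non-pluripolar, since every pluripolar set lies in the polar set of an $\omega$-psh function.

\begin{lemma}\label{lem:adm}
Let $0\le g\in L^1(\omega^n)$ satisfy
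\begin{equation}\label{eq:log}
\int_0^\infty\Big(\int_{\{g>e^t\}}g\,\omega^n\Big)^{1/n}dt<\infty,
\end{equation}
as is the case if $g\in L^p$, $p>1$. Then $g\omega^n$ is admissible.
\end{lemma}

\begin{proof}
By the uniform Skoda estimate \cite{GZ17}, there are $a,C>0$ such that $\omega^n(\psi\le-t)\le Ce^{-2at}$ for all $\psi$ as in \eqref{eq:adm}. Hence $m_{g\omega^n}(t)\le\int_{\{g>e^{at}\}}g\,\omega^n+Ce^{-at}$.
\end{proof}

Finally, Minkowski's inequality in $L^n$ shows that
\begin{equation}\label{eq:mink}
\mu^{1/n}\le\sum_j\mu_j^{1/n}\ \text{ on }E\quad\Longrightarrow\quad \mu(E)^{1/n}\le\sum_j\mu_j(E)^{1/n}.
\end{equation}

\section{The relative Ko{\l}odziej estimate at the endpoint}\label{s:est}

The proof uses the envelopes $P_\theta(bu-(b-1)\chi)$ of \cite{DDL21b}, in the spirit of \cite{GL25}, followed by an iteration as in \cite{Ko98}. The point is that, after taking $n$-th roots, the large factor $b$ multiplies $\nu$ but not $\theta_\chi^n$.

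Let $u,\chi,\nu$ be as in Theorem B. We may assume that $\chi\le0$. Fix $A\ge1$ with $\theta\le A\omega$, and set
\[
V=\int_X\theta_\chi^n,\qquad c=V^{1/n}/8,\qquad E_t=\{u<\chi-t\}.
\]
The sets $E_t$ decrease to a pluripolar set, so we can fix $t_0>0$ with $\theta_\chi^n(E_{t_0})^{1/n}\le2c$. We also fix $C_0>0$ with $\theta_\chi^n(\chi<-C_0)<V/2$.

\begin{lemma}\label{lem:key}
Let $t\ge t_0$, $s>0$ and $b\ge1$, with $b\,\nu(E_t)^{1/n}\le c$. Then there is $\psi\in\PSH(X,\omega)$ with $\sup_X\psi=0$ and
\[
E_{t+s}\subset\{\psi\le-(bs-C_0)/A\}.
\]
\end{lemma}

\begin{proof}
For $j>t+s$ let $u_j=\max(u,\chi-j)$. Since $u\le u_j\preceq P[u]$, the potentials $u_j$ and $u$ have the same mass. By (P2), we have $\theta_{u_j}^n\le\theta_u^n+\eta_j$, where $\eta_j=\id_{\{u\le\chi-j\}}\theta_{u_j}^n$ has total mass $\theta_u^n(u\le\chi-j)$. This mass tends to $0$, so we can fix $j$ with $b\,\eta_j(X)^{1/n}\le c$. Put
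\[
h=\chi+b\min(0,u_j-\chi+t),\qquad \varphi=P_\theta(h),
\]
with $h=-\infty$ where $\chi=-\infty$. Then $\chi-bj\le\varphi\le\chi$, so $\varphi$ has mass $V$. By (P3), $\theta_\varphi^n$ is concentrated on $\mathcal C=\{\varphi=h\}$.

The $\theta$-psh function $w=b^{-1}\varphi+(1-b^{-1})\chi$ satisfies $w\le u_j+t$ almost everywhere, hence everywhere. Equality holds on $\mathcal C\cap E_t$. On this set, (P4), (P2) and \eqref{eq:root} give
\[
b^{-1}(\theta_\varphi^n)^{1/n}+(1-b^{-1})(\theta_\chi^n)^{1/n}
\le(\theta_w^n)^{1/n}\le(\theta_{u_j}^n)^{1/n}
\le(\theta_\chi^n)^{1/n}+\nu^{1/n}+\eta_j^{1/n}.
\]
Therefore
\[
(\theta_\varphi^n)^{1/n}\le(\theta_\chi^n)^{1/n}+b\,\nu^{1/n}+b\,\eta_j^{1/n}\quad\text{on }E_t.
\]
By \eqref{eq:mink} we get $\theta_\varphi^n(E_t)^{1/n}\le4c$, and so $\theta_\varphi^n(E_t)\le V/2$.

Outside $E_t$ we have $h=\chi$. Using (P2) again,
\[
\theta_\chi^n(\varphi=\chi)\ge\theta_\varphi^n(\varphi=\chi)\ge V/2.
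\]
Thus $\{\varphi=\chi\}$ meets $\{\chi\ge-C_0\}$, and $\sup_X\varphi\ge-C_0$. On $E_{t+s}$ we have $u_j+t\le\chi-s$, so $w\le u_j+t$ gives $\varphi\le\chi-bs\le-bs$ there. The function $\psi=(\varphi-\sup_X\varphi)/A$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem B]
The function $M(L)=m_\nu(L)^{1/n}+e^{-L}$ is positive, non-increasing and integrable on $(0,\infty)$. Choose $L_0\ge1$ with $M(L_0)\le c$. Since $\nu$ is non-pluripolar, we can increase $t_0$ so that $\nu(E_{t_0})^{1/n}\le M(L_0)$. Define
\[
L_k=2^kL_0,\qquad b_k=\frac{c}{M(L_k)}\ge1,\qquad t_{k+1}=t_k+\frac{AL_{k+1}+C_0}{b_k}.
\]
Suppose that $\nu(E_{t_k})^{1/n}\le M(L_k)$. Lemma \ref{lem:key} with $b=b_k$ gives a sup-normalized $\psi_k\in\PSH(X,\omega)$ such that
\begin{equation}\label{eq:incl}
E_{t_{k+1}}\subset\{\psi_k\le-L_{k+1}\}.
\end{equation}
In particular $\nu(E_{t_{k+1}})^{1/n}\le M(L_{k+1})$. By induction, \eqref{eq:incl} holds for all $k$. Moreover,
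\[
\sum_k(t_{k+1}-t_k)\le\frac{2A+C_0}{c}\sum_kL_kM(L_k)\le\frac{2(2A+C_0)}{c}\int_0^\infty M(L)\,dL<\infty.
\]
Let $t_\infty=\lim t_k$. The $\psi_k$ are bounded in $L^1(\omega^n)$, so \eqref{eq:incl} shows that $E_{t_\infty}$ has Lebesgue measure zero. Hence $u\ge\chi-t_\infty$ almost everywhere, and therefore everywhere.
\end{proof}

\section{Monge--Amp\`ere equations with prescribed singularity type}\label{s:eq}

\subsection{Existence near a given measure}

\begin{theorem}\label{thm:measure}
Let $\chi\in\PSH(X,\theta)$, and let $\mu$ be a positive measure with $\mu(X)=\int_X\theta_\chi^n>0$. Suppose that $\nu=|\mu^{1/n}-(\theta_\chi^n)^{1/n}|^n$ is admissible, as is the case if $|\mu-\theta_\chi^n|$ is admissible. Then there is $u\in\PSH(X,\theta)$, unique up to a constant, with $[u]=[\chi]$ and $\theta_u^n=\mu$.
\end{theorem}

\begin{proof}
Since $\mu\le2^n(\theta_\chi^n+\nu)$, the measure $\mu$ is non-pluripolar. Let $\phi=P[\chi]$. By (P6), the equation has a solution $u\in\Ec(X,\theta,\phi)$, and $P[u]=\phi$ by (P1). Theorem B applies to both pairs $(u,\chi)$ and $(\chi,u)$, so $[u]=[\chi]$. Every solution of type $[\chi]$ lies in $\Ec(X,\theta,\phi)$, which gives uniqueness.
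\end{proof}

\subsection{Absolutely continuous representatives}

The envelope of a smooth function has absolutely continuous Monge--Amp\`ere measure; see \cite{DT21} and its references. We apply the same principle to a countable infimum of smooth functions.

\begin{theorem}\label{thm:approx}
For every $\chi\in\PSH(X,\theta)$ and $\vep>0$ there is $u\in\PSH(X,\theta)$ such that $\chi\le u\le\chi+\vep$ and $\theta_u^n$ is absolutely continuous with respect to $\omega^n$.
\end{theorem}

\begin{proof}
Choose compact sets $K_k$ on which $\chi$ is finite and continuous, with $X\setminus K_k$ of capacity at most $2^{-k}$. Then $X\setminus\bigcup_kK_k$ is pluripolar. Let $\varphi_k$ be smooth functions decreasing to $\chi$. By Dini's theorem, after passing to a subsequence of $(\varphi_k)$ we have $\varphi_k<\chi+2^{-k}\vep$ on $K_k$. Set
\[
h_k=\varphi_k+(1-2^{-k})\vep,\qquad h=\inf_kh_k,\qquad u=P_\theta(h).
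\]
Then $h$ is upper semicontinuous and $\chi\le u\le h\le\chi+\vep$.

On each $K_j$ the $h_k$ converge uniformly to $\chi+\vep$. Hence $h$ is continuous on $K_j$, and so $h$ is quasi-continuous. Also on $K_j$ we have $h\le h_j<\chi+\vep=\lim_kh_k$, so the infimum defining $h$ is attained there. It follows from (P3) that $\theta_u^n$ is concentrated on $\bigcup_k\{u=h_k\}$.

Fix $k$, and choose $A$ such that $\theta\le A\omega$ and $h_k$ is $A\omega$-psh. Since $u\le h_k$, (P2) gives
\[
\theta_u^n\le(A\omega+\ddb u)^n\le(A\omega+\ddb h_k)^n\quad\text{on }\{u=h_k\}.
\]
The last measure is smooth, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A(i) and of the last assertion]
Let $\chi'$ be any potential with $[\chi']=[\chi]$ and $\theta_{\chi'}^n$ absolutely continuous. One exists by Theorem \ref{thm:approx}. Define $f_\chi$ by $\theta_{\chi'}^n=f_\chi\omega^n$. Then (i) follows from Lemma \ref{lem:adm} and Theorem \ref{thm:measure}, applied to $\chi'$.

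If $[\chi]$ is a model type, we can take $\chi'=P[\chi]$. Then $f_\chi$ is bounded by (P1), so it can be replaced by $0$. Conversely, suppose that (i) holds with $f_\chi=0$. Taking for $f$ the density of $\theta_{P[\chi]}^n$, we get a solution of type $[\chi]$. By (P6) it differs from $P[\chi]$ by a constant, so $[\chi]$ is a model type.
\end{proof}

\begin{coro}\label{cor:dense}
Let $\int_X\theta_\chi^n>0$. The densities $f$ for which \eqref{eq:main} is solvable are $L^1$-dense in $\{0\le f\in L^1:\int_Xf\omega^n=\int_X\theta_\chi^n\}$.
\end{coro}

\begin{proof}
Given $f$, let $f_j=c_j\min(f,j)+\id_{\{f_\chi>j\}}f_\chi$, where $c_j\to1$ normalizes the mass. Then $f_j\to f$ in $L^1$, and $f_j-f_\chi$ is bounded.
\end{proof}

\begin{remark}
The proof allows any perturbation $f-f_\chi$ whose absolute value satisfies \eqref{eq:log}. Radial examples, as in \cite{BGZ08}, show that for no $\chi$ can this be weakened by a condition on the distribution function alone.

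Indeed, suppose $g\ge0$ violates \eqref{eq:log}. Take coordinates $x$ centered at a point where $\chi$ is finite. Let $\tilde g$ be a rearrangement of $g$ that takes its largest values near $x=0$ and is non-increasing in $|x|$ there. By Chebyshev's inequality, $\{\tilde g>Cr^{-2n}\}\subset\{|x|<r\}$ for small $r$. Hence
\[
\int_0\Big(\int_{|x|<r}\tilde g\,dV\Big)^{1/n}\frac{dr}r=\infty.
\]
So, for any $c>0$, the radial solutions of $(\ddb w_j)^n=c\min(\tilde g,j)\,dV$ with zero boundary values on a small ball satisfy $w_j(0)\to-\infty$. Suppose $\theta_u^n\ge c\,\tilde g\,dV$ on this ball, and let $\varphi\le0$ be a local potential of $\theta_u$. The comparison principle applied to $\max(\varphi,w_j)$ gives $\varphi\le w_j$. Thus $u(0)=-\infty$ and $[u]\ne[\chi]$.
\end{remark}

\section{The Aubin--Yau equation}\label{s:AY}

The measure $e^{-\lambda\chi}f\omega^n$ may have infinite mass, so (P6) does not apply directly to \eqref{eq:AY}. We use part (i) to produce barriers.

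\begin{proof}[Proof of Theorem A(ii)]
Let $\phi=P[\chi]$. Choose $R$ so large that $\int_{\{f>R\}}f\omega^n<\int_X\theta_\chi^n$ and $\int_{\{f\le R\}}f\omega^n>0$. Let $f_0=f$ on $\{f>R\}$ and $f_0=cf$ elsewhere, where $c>0$ is chosen so that $\int_Xf_0\omega^n=\int_X\theta_\chi^n$. Since $f_0-f$ is bounded, (i) gives $w$ with $[w]=[\chi]$ and $\theta_w^n=f_0\omega^n$. Since $f_0$ and $f$ are comparable, for $C$ large we have
\begin{equation}\label{eq:barriers}
e^{-\lambda(w+C)}\theta_w^n\le e^{-\lambda\chi}f\omega^n\le e^{-\lambda(w-C)}\theta_w^n.
\end{equation}

Let $\chi_j=\max(\chi,-j)$. By (P6), there is $u_j\in\Ec(X,\theta,\phi)$ with $\theta_{u_j}^n=e^{\lambda(u_j-\chi_j)}f\omega^n$. By Lemma \ref{lem:comp} and \eqref{eq:barriers}, the $u_j$ decrease and $u_j\ge w-C$. So their limit $u$ belongs to $\Ec(X,\theta,\phi)$. We now let $j\to\infty$ in
\[
e^{\lambda\chi}\theta_{u_j}^n=e^{\lambda(u_j+\chi-\chi_j)}f\omega^n,
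\]
using (P5) on the left and dominated convergence on the right. This shows that $u$ solves \eqref{eq:AY}. Lemma \ref{lem:comp} and \eqref{eq:barriers} give $u\le w+C$, hence $[u]=[\chi]$. Uniqueness also follows from Lemma \ref{lem:comp}.
\end{proof}

\section{The range of the Monge--Amp\`ere operator}\label{s:sharp}

In this section $n\ge2$, $\Delta$ is the unit disc, and
\[
q:=\max_{0\le s\le1}(1-s)s^{n-1}=(n-1)^{n-1}/n^n.
\]
On a thin shell around a holomorphic curve we will construct two functions $z,h$ whose gradients are negligible compared with their complex Hessians. On functions of the form $\Theta(z,h)$, the Monge--Amp\`ere operator then behaves like the first order operator $(1+\Theta_h)\Theta_z^{n-1}$. If this expression exceeds $q$ by a fixed amount on the diagonal $z=h$, then $\Theta$ must grow linearly along the diagonal. We first need curves that are long enough for this growth to matter.

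\subsection{Long tubes}

\begin{definition}
A \emph{tube of length $T$} is an open set $N\subset X$, identified biholomorphically with a neighborhood of $\Sigma\times\{0\}$ in $\Sigma\times\C^{n-1}$ for some open $\Sigma\subset\C$, together with a function $H\in C^\infty(\Sigma)$ such that
\[
\ddb H=\omega|_{\Sigma\times\{0\}},\qquad \{H\le2\}\text{ is compact},\qquad \min H\le-T.
\]
\end{definition}

We use two known results.

\begin{itemize}
\item[(T)] An open Riemann surface $\Sigma$, embedded as a locally closed submanifold of an $m$-dimensional complex manifold, has a neighborhood biholomorphic to a neighborhood of $\Sigma\times\{0\}$ in $\Sigma\times\C^{m-1}$. This combines the theorems of Siu and Docquier--Grauert with the triviality of the normal bundle; see \cite[Chapter 3]{Fo17}.

\item[(M)] Let $W\subset X$ be a connected open set that carries no psh function $\varphi\not\equiv-\infty$ with $\ddb\varphi\ge\omega$. Then for every $T$ there is a holomorphic map $\Phi$ from a neighborhood of $\overline\Delta$ to $W$ such that the solution of $\ddb H_\Phi=\Phi^*\omega$, $H_\Phi|_{\partial\Delta}=0$, satisfies $H_\Phi(0)<-T$. This is Magn\'usson's version of the Poletsky--Rosay disc formula \cite[Theorem 1.1]{Ma12}, for the form $-\omega$ and the obstacle $0$, in the case where the family of competitors is empty.
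\end{itemize}

\begin{lemma}\label{lem:tubes}
For every sequence $T_k>0$, there are pairwise disjoint tubes $N_k\subset X\setminus\overline B$ of length $T_k$.
\end{lemma}

\begin{proof}
Call a compact set \emph{good} if it equals $\{\varrho\le0\}$ for a smooth strictly psh function $\varrho$ defined near it. The set $\overline B$ is good, and so is a disjoint union of two good sets. By induction, it suffices to find, for a good set $K=\{\varrho\le0\}$ and $T>0$, a tube of length $T$ inside a good set disjoint from $K$.

After shrinking the domain of $\varrho$, choose $c>0$ such that $\{\varrho\le c\}$ is compact. This set is not all of $X$. Let $W$ be a component of $X\setminus K$ that is not contained in it. Then $Y=W\setminus\{\varrho<c\}$ is compact with non-empty interior.

Every point of $Y$ is the center of a non-constant holomorphic disc in $Y$. This is clear at interior points. At a point where $\varrho=c$, take a small disc in the zero set of the Levi polynomial of $\varrho$, which is possible since $n\ge2$. If $\varphi$ satisfied $\ddb\varphi\ge\omega$ on $W$, it would be constant on such a disc centered at a maximum point of $\varphi|_Y$. This is impossible. So (M) gives a disc $\Phi$ in $W$ with $H_\Phi(0)<-T-5$.

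Next we put $\Phi$ in general position. By (T), applied to the graph of $\Phi$, there is a holomorphic map $\Psi(t,\xi)$ into $W$, defined for $t$ near $\overline\Delta$ and small $\xi\in\C^n$, such that $\Psi(\cdot,0)=\Phi$ and each $\Psi(t,\cdot)$ is a local biholomorphism. For $t\ne t'$, the map $(a,b)\mapsto(\Psi(t,a+bt),\Psi(t',a+bt'))$ is a submersion. Replace $\Phi$ by $\Psi(t,a+bt)$ with $(a,b)$ small and generic. By Sard's theorem, the analytic set $\{\Phi(t)=\Phi(t')\}$ then consists of the diagonal and isolated points. Hence the set $Z\subset\overline\Delta$ of critical points and multiple points of $\Phi|_{\overline\Delta}$ is finite, and $\Phi$ embeds $\Sigma=\Delta\setminus Z$ as a locally closed submanifold of $W$.

For small $\eta>0$, the function
\[
H(t)=H_\Phi(t)+4-\eta\sum_{b\in Z}\log\frac{|t-b|}2
\]
satisfies $\ddb H=\Phi^*\omega$ on $\Sigma$ and $\min H\le-T$, and $\{H\le3\}$ is compact. Let $(t,x)$ be the coordinates near $\Phi(\Sigma)$ in $W$ given by (T). For $C$ large, $\{H(t)+C|x|^2\le3\}$ is a good subset of $W$. It contains the tube $\{H(t)+C|x|^2<3\}$.
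\end{proof}

\subsection{A first order equation inside a tube}

\begin{prop}\label{prop:gadget}
Let $a_0,a_1$ be smooth positive $1$-periodic functions with mean $1$. Let $c_0,c_1\ge0$ and $0<\delta<1$ satisfy $c_0a_0^n+c_1a_1^n>(1+\delta)^n$ on $\mathbb R$. Let $N$ be a tube of length $T>0$, and let $d>0$.

Then there are continuous $v_0,v_1\in\PSH(X,\omega)$, compactly supported in $N$, with $-d\le v_j\le0$, such that every bounded $u\in\PSH(X,\omega)$ with $\omega_u^n\ge c_0\omega_{v_0}^n+c_1\omega_{v_1}^n$ on $N$ satisfies
\[
\sup_Xu-\inf_Xu\ge\delta T/6-2.
\]
\end{prop}

\begin{proof}
We write $|\partial\psi|^2$ for the form $i\partial\psi\wedge\overline{\partial\psi}$. For real $(1,1)$-forms, $\xi=O(\beta)$ means $-C\beta\le\xi\le C\beta$. Let $(t,x)$ be the coordinates on $N$, and let $t_0$ be a minimum point of $H$. We replace $\Sigma$ by a relatively compact neighborhood of $\{H\le2\}$.

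The construction depends on a small parameter $\vep>0$. All implied constants are independent of $\vep$. In Step 1 they depend only on the tube.

\medskip\noindent\textbf{Step 1. A highly branched cover of the central curve.}
On $\Delta$, let $G=-\log(1-|\zeta|^2)$ and $\omega_P=\ddb G$, so that $|\partial G|^2\le\omega_P$. Following an idea of Ramey and Ullrich \cite{RU91}, consider the lacunary series $\Lambda(\zeta)=\sum_{k\ge0}\zeta^{16^k}$. Since $|\Lambda'|\le2/(1-|\zeta|)$, we have $|\partial\Lambda|^2=O(\omega_P)$. On the annulus $R_k=\{16^{-k}\le-\log|\zeta|\le2\cdot16^{-k}\}$ the $k$-th term dominates:
\[
|\zeta\Lambda'(\zeta)|\ge16^k\Big(e^{-2}-\frac1{15}-\sum_{j\ge1}16^je^{-16^j}\Big)\ge16^{k-1}.
\]
Hence $\omega_P=O(|\partial\Lambda|^2)$ on $\bigcup_kR_k$.

In the variable $G$, the $R_k$ are intervals whose lengths and gaps are bounded above and below. So there is a smooth non-decreasing function $\tilde G$ of $G$ with the following properties: it vanishes at $0$, its derivative is supported in the interior of these intervals, and $G-\tilde G$ and the first two derivatives of $\tilde G$ with respect to $G$ are bounded. It follows that
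\begin{equation}\label{eq:stair}
\ddb\tilde G=O(|\partial\Lambda|^2),\qquad|\partial\tilde G|^2=O(|\partial\Lambda|^2).
\end{equation}

Let $F=t_0+\sqrt\vep\,\Lambda$ and $D=F^{-1}(\Sigma)$. On $D$, the form $\alpha=\ddb(H\circ F)$ is comparable to $\vep|\partial\Lambda|^2$. Fix $c>0$, independent of $\vep$, such that $\pm c\vep\,\ddb\tilde G\le\alpha/2$. Define
\[
p=c\vep(G-\tilde G),\qquad\beta=\alpha+\ddb p,\qquad J=H\circ F+c\vep\tilde G.
\]
Then
\begin{equation}\label{eq:beta}
|p|\le C\vep,\qquad\alpha/2+c\vep\omega_P\le\beta\le C\vep\omega_P,\qquad0\le\ddb J\le3\beta.
\end{equation}
Moreover $\min J=J(0)=\min H$. The set $K=\{J\le2\}$ is compact in $D$, and $\vep G\le C$ on $K$.

We claim that there are a smooth real function $h$ on $\Delta$ with $h(0)=0$, and a constant $L$ depending only on the tube, such that
\begin{equation}\label{eq:h}
\ddb h=\beta,\qquad|\partial h|^2\le C\vep\beta,\qquad|h|\le L\qquad\text{on }K.
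\end{equation}
Multiply $\beta$ by a cutoff function that is supported in $D$ and equals $1$ near $K$, and write the result as $b\,i\,d\zeta\wedge d\bar\zeta$. Then $|b|\le C\vep(1-|\zeta|^2)^{-2}$. The weighted Cauchy transform
\[
Q(\zeta)=\frac1\pi\int_\Delta\Big(\frac{1-|\xi|^2}{1-\bar\xi\zeta}\Big)^2\frac{b(\xi)}{\zeta-\xi}\,dA(\xi)
\]
solves $\partial Q/\partial\bar\zeta=b$. The substitution $\xi=(\zeta-\xi')/(1-\bar\zeta\xi')$ gives
\[
|Q(\zeta)|\le\frac{C\vep}{1-|\zeta|^2}\int_\Delta\frac{dA(\xi')}{|\xi'|\,|1-\bar\zeta\xi'|}\le\frac{C'\vep}{1-|\zeta|^2}.
\]
Since $b$ is real, the form $Q\,d\zeta+\overline Q\,d\bar\zeta$ is closed. Let $h$ be its primitive vanishing at $0$. Then $|\partial h|^2\le C\vep^2\omega_P$, and integrating along radii gives $|h|\le C\vep(G+1)$. Together with \eqref{eq:beta}, this proves \eqref{eq:h}.

\medskip\noindent\textbf{Step 2. Reduction to a first order operator.}
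For $\tau>0$, the map
\[
(\zeta,y)\longmapsto(t,x)=\big(F(\zeta)+y_1,\ \tau\zeta,\ y_2,\dots,y_{n-1}\big),\qquad y\in\C^{n-1},
\]
is holomorphic and injective. For small $\tau$, it defines coordinates in $N$ near $K\times\{0\}$. As $\tau\to0$, the restriction of $\omega$ to $\{y=0\}$ converges to $\alpha$ uniformly on $K$. We fix $\tau$ such that the difference lies between $\pm\vep\beta$. Functions and forms on $D$ are pulled back using $\zeta$.

For a constant $S$ to be chosen later, let
\[
z=S-\vep\log(-\log|y|^2),\qquad\gamma=\ddb z.
\]
The form $\gamma$ does not depend on $S$. For small $y\ne0$, a direct computation gives
\[
|\partial z|^2\le\vep\gamma,\qquad\gamma\ge\frac{\vep\,\ddb|y|^2}{|y|^2(\log|y|^2)^2}.
\]
The coefficient in the last expression tends to infinity as $y\to0$. Consider the form $\omega-\alpha$. Its $d\zeta\wedge d\bar\zeta$ component lies between $\pm2\vep\beta$ for small $y$. Its other components are bounded, so by the Cauchy--Schwarz inequality they lie between $\pm\vep(\beta+\gamma)$ for small $y$. Hence there is $\rho>0$ such that $\omega-\alpha=O(\vep)(\beta+\gamma)$ on $K\times\{0<|y|<\rho\}$.

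Let $\Theta$ be a smooth function on $\mathbb R^2$ with bounded second derivatives, independent of $\vep$. By \eqref{eq:h} and the chain rule, on $K\times\{0<|y|<\rho\}$ we have
\begin{equation}\label{eq:first}
\omega+\ddb\big(p+\Theta(z,h)\big)=(1+\Theta_h)\beta+\Theta_z\gamma+O(\vep)(\beta+\gamma),
\end{equation}
uniformly in $S$. The volume form $\Omega=(\beta+\gamma)^n$ is positive, and
\begin{equation}\label{eq:det}
(s\beta+s'\gamma)^n=s\,(s')^{n-1}\Omega\qquad\text{for }s,s'\in\mathbb R.
\end{equation}

\medskip\noindent\textbf{Step 3. Construction of $v_0$ and $v_1$.}
We first build a cutoff. Since $\tilde G$ is locally constant near the critical points of $F$, the function $J$ is locally a function of $t=F(\zeta)$. After decreasing $\rho$, it therefore extends from $\{y=0\}$ to a function $\tilde J$ on
\[
\mathcal T=\{J<2\}\times\{|y|<\rho\}
\]
that is locally a function of $t$ alone, with $|\tilde J-J|\le1/4$. By \eqref{eq:stair}, the forms $\ddb\tilde J$ and $|\partial\tilde J|^2$ are $O(\omega)$, with constants depending only on the tube.

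Fix a smooth $\kappa_1:\mathbb R\to[-1,0]$ that equals $-1$ on $(-\infty,1/2]$ and $0$ on $[3/2,\infty)$. We may decrease $d$, depending only on the tube, so that $d\,\kappa_1(\tilde J)$ is $\omega$-psh. Let $\kappa_2(y)\in[0,1]$ be a cutoff function with compact support in $\{|y|<\rho\}$, equal to $1$ near $0$. Let $-r$ be the value of $\log|y|^2$ on $\{z=L+1\}$, so that $r\to\infty$ as $S\to\infty$. For $S$ large, $\kappa_2=1$ on $\{z\le L+2\}$, and
\[
\Gamma=d\,\max\big(\kappa_1(\tilde J),\ r^{-1}\kappa_2(y)\log|y|^2\big)
\]
is continuous, $\omega$-psh and compactly supported in $\mathcal T$, with $-d\le\Gamma\le0$. It equals $-d$ on the compact shell
\[
\mathcal S=\{J\le0,\ |z|\le L+1\}\subset\mathcal T.
\]
Moreover, $z\le L+1+\vep\log4\le L+2$ on $\{\Gamma\le-d/4\}$.

Next we choose the profiles. Let $A_j$ be a primitive of $a_j$, so that $A_j(s)-s$ is bounded. For $\sigma>0$ put
\[
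\Theta^j(z,h)=\sigma\,\frac{n-1}n\arctan\big(A_j(z/\sigma)-A_j(h/\sigma)\big)+\sigma A_j(h/\sigma)-h+\sigma z.
\]
Fix $\sigma$, independent of $\vep$, so small that $|\Theta^j-\sigma z|+\sigma(L+2)\le d/8$. The first and second derivatives of $\Theta^j$ are bounded, and
\[
\Theta^j_z\ge\sigma,\qquad1+\Theta^j_h\ge\frac{\min a_j}n.
\]
By \eqref{eq:first}, for small $\vep$ the function $\varphi_j=p+\Theta^j(z,h)-d/2$ is $\omega$-psh on $\mathcal T\setminus\{y=0\}$. It tends to $-\infty$ as $y\to0$. If $\vep$ is so small that $|p|<d/8$, then $\varphi_j<-d/4$ where $z\le L+2$, and $\varphi_j>-d$ on $\mathcal S$. Therefore
\[
v_j=\begin{cases}\max(\varphi_j,\Gamma)&\text{on }\{\Gamma<-d/4\},\\ \Gamma&\text{elsewhere in }\mathcal T,\\0&\text{outside }\mathcal T\end{cases}
\]
is continuous and $\omega$-psh on $X$. It has compact support in $N$, satisfies $-d\le v_j\le0$, and equals $\varphi_j$ near $\mathcal S$.

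On the diagonal $z=h$ we have $\Theta^j_z\ge\frac{n-1}na_j(h/\sigma)$ and $1+\Theta^j_h=\frac1na_j(h/\sigma)$. So on the diagonal the Lipschitz function $\sum_jc_j(1+\Theta^j_h)(\Theta^j_z)^{n-1}$ is at least $q\min\sum_jc_ja_j^n>q(1+\delta)^n$. Hence there is $M\ge-\min H$, independent of $\vep$, such that its infimum over $\{|z-h|\le1/M\}$ is still larger than $q(1+\delta)^n$. By \eqref{eq:first} and \eqref{eq:det}, for small $\vep$ we obtain
\begin{equation}\label{eq:lower}
c_0\omega_{v_0}^n+c_1\omega_{v_1}^n\ge q(1+\delta)^n\,\Omega\quad\text{on }\mathcal S\cap\{|z-h|\le1/M\}.
\end{equation}

\medskip\noindent\textbf{Step 4. The maximum principle.}
Let $u$ be as in the statement, with $\sup_Xu=0$. Put $\eta=\delta/6$, and consider the penalized barrier
\[
w=p+\eta J+M(z-h)^2.
\]
Suppose that $u-w$ attains its maximum over $\mathcal S$ at a point where $J<0$ and $|z|<L+1$. A bounded pluripotential subsolution with continuous right-hand side is a viscosity subsolution \cite[Proposition 1.3]{EGZ11}. So at this point
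\begin{equation}\label{eq:visc}
\omega+\ddb w\ge0,\qquad(\omega+\ddb w)^n\ge c_0\omega_{v_0}^n+c_1\omega_{v_1}^n.
\end{equation}
Let $s$ be the value of $2M(z-h)$ there. By \eqref{eq:beta} and \eqref{eq:first}, for small $\vep$ we have
\[
\omega+\ddb w\le(1+4\eta-s)\beta+(s+\eta)\gamma.
\]
Both coefficients on the right must be non-negative. Hence $|s|\le2$, that is, $|z-h|\le1/M$. By \eqref{eq:det} and the definition of $q$,
\[
(\omega+\ddb w)^n\le(1+4\eta-s)(s+\eta)^{n-1}\Omega\le q(1+5\eta)^n\Omega<q(1+\delta)^n\Omega.
\]
This contradicts \eqref{eq:lower} and \eqref{eq:visc}.

So the maximum is attained where $J=0$ or $|z|=L+1$. In the second case $M(z-h)^2\ge M\ge-\eta J$. In both cases $w\ge p\ge-1$. Thus $u\le w+1$ on $\mathcal S$. At a point with $\zeta=0$ and $z=0$, this gives $u\le2-\eta T$, as required.
\end{proof}

\subsection{Proof of Theorem C}

If $c_0^{1/n}+c_1^{1/n}\le1$, then for any bounded $\omega$-psh functions $v_0,v_1$, the function $u=c_0^{1/n}v_0+c_1^{1/n}v_1$ is $\omega$-psh and satisfies \eqref{eq:C}.

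Suppose now that $\kappa:=c_0^{1/n}+c_1^{1/n}>1$. We claim that there are $a_0,a_1,\delta$ as in Proposition \ref{prop:gadget}. If one of the $c_j$ vanishes, take $a_0=a_1=1$. Otherwise, cover $\mathbb R/\mathbb Z$ by two closed arcs $I_j$ of lengths $c_j^{1/n}/\kappa$. Since $|I_j|\,c_j^{-1/n}=1/\kappa<1$, there is a smooth positive $a_j$ with mean $1$ such that $a_j>c_j^{-1/n}$ on $I_j$. In both cases $c_0a_0^n+c_1a_1^n>1$ everywhere, which proves the claim.

Enumerate all triples $(c_0,c_1,m)$, where $m\in\mathbb N$ and $c_0,c_1\ge0$ are rational with $c_0^{1/n}+c_1^{1/n}>1$. For the $k$-th triple, choose $a_0,a_1,\delta$ as above, and choose $T_k$ with $\delta T_k/6-2\ge m$. Let $N_k$ be the tubes given by Lemma \ref{lem:tubes}. Let $v_{0,k},v_{1,k}$ be the functions given by Proposition \ref{prop:gadget} in $N_k$, with $d=2^{-k}$. Set
\[
v_j=\sum_kv_{j,k},\qquad j=0,1.
\]
The supports are disjoint and the series converges uniformly. So $v_j$ is continuous and $\omega$-psh, vanishes on $B$, and equals $v_{j,k}$ on $N_k$.

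Suppose a bounded $u$ satisfies \eqref{eq:C} with $c_0^{1/n}+c_1^{1/n}>1$. After decreasing the $c_j$ slightly, we may assume that they are rational. Then the oscillation of $u$ is at least $m$ for every $m$, which is absurd. This proves the equivalence.

For (i), choose $\xi\in C_c^\infty(B)$ with $\int_X\xi\omega^n=\int_X\omega^n$, and let $g=1+\vep(1-\xi)$ with $\vep>0$ small. Since $\omega_{v_0}^n=\omega^n$ on $B$, the measure $g\,\omega_{v_0}^n$ has mass $\int_X\omega^n$. It equals $(1+\vep)\omega_{v_0}^n$ outside $B$, so the equivalence applies with $(c_0,c_1)=(1+\vep,0)$. For (ii), note that $(1-t)^{1/n}+t^{1/n}>1$ when $0<t<1$. \qed

\begin{thebibliography}{PSWZ26}\footnotesize\setlength{\itemsep}{1pt}

\bibitem[Au17]{Au17} H. Auvray, The space of Poincar\'e type K\"ahler metrics on the complement of a divisor, J. Reine Angew. Math. 722 (2017).

\bibitem[BGZ08]{BGZ08} S. Benelkourchi, V. Guedj, A. Zeriahi, A priori estimates for weak solutions of complex Monge--Amp\`ere equations, Ann. Sc. Norm. Super. Pisa Cl. Sci. 7 (2008).

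\bibitem[BEGZ10]{BEGZ10} S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, Monge--Amp\`ere equations in big cohomology classes, Acta Math. 205 (2010).

\bibitem[DZZ26]{DZZ26} Q.-T. Dang, L. Zhang, B. Zhou, Uniform estimates for complex Monge--Amp\`ere equations: big cohomology classes, arXiv:2608.19600.

\bibitem[DDL18]{DDL18} T. Darvas, E. Di Nezza, C. H. Lu, Monotonicity of non-pluripolar products and complex Monge--Amp\`ere equations with prescribed singularity, Anal. PDE 11 (2018).

\bibitem[DDL21a]{DDL21} T. Darvas, E. Di Nezza, C. H. Lu, Log-concavity of volume and complex Monge--Amp\`ere equations with prescribed singularity, Math. Ann. 379 (2021); arXiv:1807.00276.

\bibitem[DDL21b]{DDL21b} T. Darvas, E. Di Nezza, C. H. Lu, The metric geometry of singularity types, J. Reine Angew. Math. 771 (2021).

\bibitem[DDL23]{DDL25} T. Darvas, E. Di Nezza, C. H. Lu, Relative pluripotential theory on compact K\"ahler manifolds, arXiv:2303.11584.

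\bibitem[Di09]{Di09} S. Dinew, An inequality for mixed Monge--Amp\`ere measures, Math. Z. 262 (2009).

\bibitem[DGZ16]{DGZ16} S. Dinew, V. Guedj, A. Zeriahi, Open problems in pluripotential theory, Complex Var. Elliptic Equ. 61 (2016); arXiv:1511.00705.

\bibitem[DL17]{DL17} E. Di Nezza, C. H. Lu, Complex Monge--Amp\`ere equations on quasi-projective varieties, J. Reine Angew. Math. 727 (2017).

\bibitem[DT21]{DT21} E. Di Nezza, S. Trapani, Monge--Amp\`ere measures on contact sets, Math. Res. Lett. 28 (2021).

\bibitem[DV22]{DV22} H.-S. Do, D.-V. Vu, Quantitative stability for the complex Monge--Amp\`ere equations, arXiv:2209.00248.

\bibitem[EGZ11]{EGZ11} P. Eyssidieux, V. Guedj, A. Zeriahi, Viscosity solutions to degenerate complex Monge--Amp\`ere equations, Comm. Pure Appl. Math. 64 (2011).

\bibitem[Fo17]{Fo17} F. Forstneri\v c, Stein manifolds and holomorphic mappings, 2nd ed., Springer, 2017.

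\bibitem[GL25]{GL25} V. Guedj, C. H. Lu, Quasi-plurisubharmonic envelopes 1: uniform estimates on K\"ahler manifolds, J. Eur. Math. Soc. 27 (2025).

\bibitem[GZ17]{GZ17} V. Guedj, A. Zeriahi, Degenerate complex Monge--Amp\`ere equations, EMS Tracts in Mathematics 26, 2017.

\bibitem[Ko98]{Ko98} S. Ko{\l}odziej, The complex Monge--Amp\`ere equation, Acta Math. 180 (1998).

\bibitem[Ma12]{Ma12} B. S. Magn\'usson, Extremal $\omega$-plurisubharmonic functions as envelopes of disc functionals: generalization and applications to the local theory, Math. Z. 272 (2012); arXiv:1103.4297.

\bibitem[PSWZ26]{PSWZ26} K. Pang, H. Sun, Z. Wang, X. Zhou, Capacity stability of complex Monge--Amp\`ere equations with moving prescribed singularities, arXiv:2607.12797.

\bibitem[RU91]{RU91} W. Ramey, D. Ullrich, Bounded mean oscillation of Bloch pull-backs, Math. Ann. 291 (1991).

\bibitem[TY87]{TY87} G. Tian, S.-T. Yau, Existence of K\"ahler--Einstein metrics on complete K\"ahler manifolds and their applications to algebraic geometry, in: Mathematical aspects of string theory, World Scientific, 1987.

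\bibitem[WN19]{WN19} D. Witt Nystr\"om, Monotonicity of non-pluripolar Monge--Amp\`ere masses, Indiana Univ. Math. J. 68 (2019).

\bibitem[Ya78]{Ya78} S.-T. Yau, On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation I, Comm. Pure Appl. Math. 31 (1978).

\end{thebibliography}
\end{document}
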